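\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\baselineskip 13pt

\begin{center}
{\Large\bf Rigidity of proper holomorphic mappings between\\[4pt]
Fock-Bargmann-Hartogs domains via a Schwarz lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} {\small The Fock-Bargmann-Hartogs domain
$D_{n,m}(\mu)\subset\C^n\times\C^m$ is the set on which
$\log\|w\|^2+\mu\|z\|^2$ is negative. Tu and Wang proved that, for
$m\geq 2$, every proper holomorphic mapping from $D_{n,m}(\mu)$ to a
Fock-Bargmann-Hartogs domain of the same dimension is biholomorphic.
We give a short proof based on Liouville's theorem and the maximum
principle. One Schwarz lemma, applied to the mapping and then to an
average over its local inverses, shows that the mapping multiplies
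the defining function by a constant. This identity determines the
mapping explicitly, for $m=1$ as well. Neither the Bergman kernel nor
the boundary regularity of the mapping is used.}
\end{minipage}
\end{center}

\section{Introduction}

The model for rigidity theorems about proper holomorphic mappings is
the following result of 1977.

\vskip 6pt\noindent{\bf Theorem 1.A} (Alexander \cite{Ale})
{\it For $n\geq2$, the only proper holomorphic mappings of the unit
ball of $\C^n$ to itself are its automorphisms.}

\vskip 6pt
This article concerns an analogue for unbounded domains. For positive
integers $n,m$ and a real number $\mu>0$, the Fock-Bargmann-Hartogs
domain is
$$D_{n,m}(\mu)=\{(z,w)\in\C^n\times\C^m:\ \|w\|^2<e^{-\mu\|z\|^2}\}.$$
It contains $\C^n\times\{0\}$, so it is not Kobayashi hyperbolic. It
has the automorphisms
\begin{align*}
(z,w)&\longmapsto (Uz,U'w) && (U,\ U'\ \text{unitary}),\\
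\varphi_a:(z,w)&\longmapsto
\big(z+a,\ e^{-\mu\langle z,a\rangle-\frac{\mu}{2}\|a\|^2}w\big)
&& (a\in\C^n),
\end{align*}
where $\varphi_a^{-1}=\varphi_{-a}$. We write $\Gamma_{n,m}(\mu)$ for
the group they generate. Yamamori \cite{Yam} computed the Bergman
kernel of $D_{n,m}(\mu)$, and his formula led to the next two
theorems.

\vskip 6pt\noindent{\bf Theorem 1.B} (Kim-Ninh-Yamamori \cite{KNY})
{\it ${\rm Aut}(D_{n,m}(\mu))=\Gamma_{n,m}(\mu)$.}

\vskip 6pt\noindent{\bf Theorem 1.C} (Tu-Wang \cite{TW1})
{\it Assume $n+m=n'+m'$ and $m\geq2$. Then every proper holomorphic
mapping $D_{n,m}(\mu)\to D_{n',m'}(\mu')$ is biholomorphic.}

\vskip 6pt
The proof in \cite{TW1} first continues the mapping across the
boundary, by means of Yamamori's formula and Bell's transformation
rule \cite{Bell}. A lemma of Pin\v{c}uk \cite{Pin} then keeps the
branch locus away from the boundary, a growth criterion shows that
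this locus is algebraic, and a dimension count at infinity in
projective space shows that it is empty. To find the form of the
resulting biholomorphism, Tu and Wang use a Cartan-type linearity
theorem, again based on the Bergman kernel.

Bi and Tu \cite{BT} extended Theorem 1.C to domains whose fibres are
generalized ellipsoids, and Tu and Wang \cite{TW2} classified the
proper self-mappings of $D_{n,1}(\mu)$. Both papers rely on
continuation across the boundary. Kodama and Shimizu \cite{KS}
described all proper holomorphic mappings between equidimensional
Fock-Bargmann-Hartogs domains. (We have consulted only the abstract
of \cite{KS}, so our comparison of methods refers to
\cite{TW1,BT,TW2}.)

Our aim is an elementary proof of the following two theorems. They
contain Theorems 1.B and 1.C, as well as the description of
biholomorphisms in \cite[Theorem 1.2]{TW1}. The statements are known
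from the works above, and only the proof is offered as new.

\vskip 6pt\noindent{\bf Theorem 1.1}
{\it Let $f:D_{n,m}(\mu)\to D_{n',m'}(\mu')$ be a proper holomorphic
mapping, where $n+m=n'+m'$. Then $(n',m')=(n,m)$, and there is
$\varphi\in\Gamma_{n,m}(\mu')$ with the following property.

{\rm (i)} If $m\geq2$, then
$f(z,w)=\varphi\big(\sqrt{\mu/\mu'}\,z,\ w\big)$. In particular, $f$
is biholomorphic.

{\rm (ii)} If $m=1$, then
$f(z,w)=\varphi\big(\sqrt{k\mu/\mu'}\,z,\ w^k\big)$ for some integer
$k\geq1$.}

\vskip 6pt\noindent{\bf Theorem 1.2}
{\it A biholomorphism $D_{n,m}(\mu)\to D_{n',m'}(\mu')$ exists only
if $(n',m')=(n,m)$. The biholomorphisms are then exactly the mappings
$(z,w)\mapsto\varphi\big(\sqrt{\mu/\mu'}\,z,\ w\big)$ with
$\varphi\in\Gamma_{n,m}(\mu')$.}

\vskip 6pt
Here is an outline of the argument. Let $u=\log\|w\|^2+\mu\|z\|^2$,
and let $u'$ be the corresponding function on the target. Liouville's
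theorem shows that $f$ restricts to a mapping between the subspaces
$\{w=0\}$. Our Schwarz lemma shows that this restriction is affine,
with invertible linear part $A$, and that
$$u'\circ f\leq c\,u,\qquad c=\tfrac{\mu'}{\mu}\|A\|^2.$$
The same lemma applies to the average $v$ of $u$ over the fibres of
$f$, and gives
$$v\leq c'u',\qquad c'=\tfrac{\mu}{\mu'}\|A^{-1}\|^2.$$
Together these yield $u'\leq cc'u'$. Since $u'<0$ and $cc'\geq1$,
equality holds throughout, so $u'\circ f=cu$. The form of $f$ is read
off from this identity. The hypothesis $m\geq2$ enters only at the
end, in a count of monomials.

Several ingredients are borrowed. Liouville's theorem is applied to
$\{w=0\}$ in the proof of \cite[Theorem 1.2]{TW1}, for
biholomorphisms. Taking symmetric functions over the fibres of a
proper mapping is a classical device (see \cite[Chapter 15]{Rud}).
The second half of the proof of Lemma 2.1 is the usual comparison with
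a logarithmic pole from the theory of Green functions (see
\cite{Kli}). The final comparison of coefficients is familiar from
homogeneous mappings between balls \cite{Rud2}.

\section{Preliminaries}

From now on we put
$$D=D_{n,m}(\mu),\qquad V=\C^n\times\{0\},\qquad
u(z,w)=\log\|w\|^2+\mu\|z\|^2,$$
and define $D',V',u'$ in the same way from $n',m',\mu'$. Thus
$D=\{u<0\}$ and $V=\{u=-\infty\}$. Direct substitution shows that $u$
is invariant under $\Gamma_{n,m}(\mu)$. The norm of a linear mapping
is its operator norm, and we allow the constant $-\infty$ as a
(pluri)subharmonic function.

\subsection{A Schwarz lemma on $D_{n,m}(\mu)$}

\noindent{\bf Lemma 2.1}
{\it Let $\psi$ be plurisubharmonic on $D$, let $G:D\to\C^N$ be
holomorphic, and put $G_0(z)=G(z,0)$. If $v:=\psi+\|G\|^2\leq0$ on
$D$, then
$$v(z,w)\leq\frac1\mu\,\|dG_0(z)\|^2\,u(z,w)
\qquad\text{for all }(z,w)\in D\setminus V.$$}

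\noindent{\bf Proof.}
The automorphism $\varphi_a$ preserves $u$, maps the fibre $\{z=0\}$
onto the fibre $\{z=a\}$, and acts on $V$ by translation. After
composing $\psi$ and $G$ with $\varphi_a$, it is therefore enough to
treat $z=0$. There the fibre is the ball $\|w\|<1$, and
$u(0,w)=\log\|w\|^2$. Choose a unit vector $\xi\in\C^n$ with
$\|dG_0(0)\xi\|=\|dG_0(0)\|$, and set
$$\gamma(w)=\frac1\mu\,
\Big\|\frac{\partial}{\partial\zeta}G(\zeta\xi,w)\Big|_{\zeta=0}\Big\|^2 .$$
This function is continuous for $\|w\|<1$, and
$\gamma(0)=\mu^{-1}\|dG_0(0)\|^2$.

We first use discs on which $w$ is constant. If $0<\|w\|<1$ and
$\mu\rho^2<-\log\|w\|^2$, then the disc
$\{(\zeta\xi,w):|\zeta|\leq\rho\}$ lies in $D$. The sub-mean value
inequality for $\psi$ and Parseval's formula for $G$ give
$$0\geq\frac1{2\pi}\int_0^{2\pi}v(\rho e^{i\theta}\xi,w)\,d\theta
\geq\psi(0,w)+\|G(0,w)\|^2+\mu\gamma(w)\rho^2.$$
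Letting $\mu\rho^2$ increase to $-\log\|w\|^2$, we obtain
\begin{equation}\label{horizontal}
v(0,w)\leq\gamma(w)\log\|w\|^2\qquad(0<\|w\|<1).
\end{equation}

It remains to replace $\gamma(w)$ by $\gamma(0)$. Fix a unit vector
$\eta\in\C^m$. For $0<\varepsilon<1$ let $\gamma_\varepsilon$ be the
minimum of $\gamma$ on $\|w\|=\varepsilon$. The function
$$\zeta\longmapsto v(0,\zeta\eta)-\gamma_\varepsilon\log|\zeta|^2$$
is subharmonic for $0<|\zeta|<1$. It is $\leq0$ on
$|\zeta|=\varepsilon$ by \eqref{horizontal}, and its upper limit as
$|\zeta|\to1$ is $\leq0$ because $v\leq0$. By the maximum principle it
is $\leq0$ for $\varepsilon<|\zeta|<1$. Letting $\varepsilon\to0$
gives $v(0,\zeta\eta)\leq\gamma(0)\log|\zeta|^2$ for $0<|\zeta|<1$,
which proves the lemma. \hfill$\square$

\subsection{Standard facts on proper holomorphic mappings}

We shall use two textbook results.

\vskip 6pt\noindent{\bf Lemma 2.2} (see Rudin \cite[Section 15.1]{Rud})
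{\it A proper holomorphic mapping $f:\Omega\to\Omega'$ between domains
in $\C^N$ is open and surjective, and has finite fibres. Its critical
values form a nowhere dense analytic subset $E$ of $\Omega'$, and over
$\Omega'\setminus E$ the mapping is an unbranched covering with a
finite number $r$ of sheets.}

\vskip 6pt
We denote the local inverses of $f$ on $\Omega'\setminus E$ by
$F_1,\dots,F_r$. A symmetric expression in them is single-valued on
$\Omega'\setminus E$. Since $f$ is open, $f^{-1}(E)$ is nowhere dense
in $\Omega$.

\vskip 6pt\noindent{\bf Lemma 2.3} (Removable singularities; for (b)
see Klimek \cite[Section 2.9]{Kli})
{\it Let $E$ be a nowhere dense analytic subset of a domain
$\Omega'$.

{\rm (a)} A holomorphic function on $\Omega'\setminus E$ which is
bounded near each point of $E$ extends holomorphically to $\Omega'$.

{\rm (b)} A plurisubharmonic function on $\Omega'\setminus E$ which is
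bounded above becomes plurisubharmonic on $\Omega'$ when it is
extended to $E$ by taking upper limits.}

\subsection{The preimage of the subspace $\{w=0\}$}

\noindent{\bf Lemma 2.4}
{\it If $n+m=n'+m'$ and $f:D\to D'$ is a proper holomorphic mapping,
then $f^{-1}(V')=V$.}

\vskip 6pt\noindent{\bf Proof.}
Let $\phi$ be a bounded holomorphic function on $D$. The coefficients
of the monic polynomial
$$P(q,T)=\prod_{j=1}^r\big(T-\phi(F_j(q))\big)$$
are bounded holomorphic functions of $q\in D'\setminus E$, so they
extend to bounded holomorphic functions on $D'$. The identity
$P(f(p),\phi(p))=0$ holds off $f^{-1}(E)$, and hence on all of $D$.
By Liouville's theorem the coefficients are constant on
$V'\cong\C^{n'}$. Thus $\phi$ takes at most $r$ values on
$f^{-1}(V')$.

The finitely many functions $w_i$ and $z_lw_i$ are bounded on $D$,
since $\|w\|<e^{-\mu\|z\|^2/2}$, and they separate the points of
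$D\setminus V$. Hence $f^{-1}(V')\setminus V$ is finite, and so is its
image $f(D\setminus V)\cap V'$. As $f$ is open, this image is an open
subset of $V'$, so it is empty. This shows that $f^{-1}(V')\subset V$.

Now write $f=(g,h)$, with $g:D\to\C^{n'}$ and $h:D\to\C^{m'}$. Since
$\|h\|<1$, Liouville's theorem shows that $h$ is constant on $V$. Some
point is mapped into $V'$, because $f$ is surjective, and we have just
seen that this point lies in $V$. So the constant is $0$, and
$f(V)\subset V'$. \hfill$\square$

\section{Proof of main results}

\noindent{\bf Proof of Theorem 1.1.}
Write $f=(g,h)$ as above and put $g_0(z)=g(z,0)$. By Lemmas 2.2 and
2.4, the mapping $g_0:\C^n\to\C^{n'}$ is surjective with finite
fibres, and $h$ vanishes exactly on $V$.

\vskip 6pt
{\bf Step 1.} {\it The mapping $g_0$ is an affine isomorphism.}

Apply Lemma 2.1 to the negative function
$u'\circ f=\log\|h\|^2+\|\sqrt{\mu'}\,g\|^2$. This gives
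\begin{equation}\label{forward}
u'(f(z,w))\leq c(z)\,u(z,w)\quad\text{on }D\setminus V,\qquad
c(z):=\frac{\mu'}{\mu}\|dg_0(z)\|^2.
\end{equation}
In particular, for each fixed $z$ we have $\|h(z,w)\|=O(\|w\|^{c(z)})$
as $w\to0$. Since $h\not\equiv0$, there is a multi-index $\alpha$ with
$\partial_w^\alpha h(\cdot,0)\not\equiv0$. At every $z$ with
$\partial_w^\alpha h(z,0)\neq0$, the mapping $h(z,\cdot)$ vanishes at
$0$ to order at most $|\alpha|$, and so $c(z)\leq|\alpha|$. Such points
are dense in $\C^n$. Hence $dg_0$ is bounded, and it is constant by
Liouville's theorem.

Thus $g_0(z)=Az+b$. As $g_0$ is surjective with finite fibres, $A$ is
invertible. Consequently $n'=n$ and $m'=m$. Replacing $f$ by
$\varphi_{-b}\circ f$, where $\varphi_{-b}\in\Gamma_{n,m}(\mu')$, we
may assume that $b=0$. Inequality \eqref{forward} now holds with the
constant $c=\frac{\mu'}{\mu}\|A\|^2>0$.

\vskip 6pt
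{\bf Step 2.} {\it We have $u'\circ f=cu$ on $D\setminus V$, and
$\sqrt{\mu'/(c\mu)}\,A$ is unitary.}

Write the local inverses of $f$ as $F_j=(Z_j,W_j)$. On
$D'\setminus E$ define
$$B=\frac1r\sum_{j=1}^rZ_j,\qquad
\psi=\frac1r\sum_{j=1}^r\Big(\log\|W_j\|^2+\mu\|Z_j-B\|^2\Big).$$
Then $B$ is holomorphic and $\psi$ is plurisubharmonic. Since
$\sum\|Z_j\|^2=r\|B\|^2+\sum\|Z_j-B\|^2$, we have
\begin{equation}\label{average}
v:=\psi+\mu\|B\|^2=\frac1r\sum_{j=1}^ru\circ F_j<0
\qquad\text{on }D'\setminus E.
\end{equation}
In particular $\psi<0$. Also, $B$ is bounded near each point of $E$
because $f$ is proper. By Lemma 2.3, both $B$ and $\psi$ extend to
$D'$, and $v\leq0$ holds on $D'$.

By Lemma 2.4 and Step 1, the only preimage of a point $(z',0)\in V'$ is
$(A^{-1}z',0)$. If $q\to(z',0)$ with $q\notin E$, then properness
forces all the points $F_j(q)$ to tend to this preimage. Hence
$B(z',0)=A^{-1}z'$. Lemma 2.1, applied on $D'$ with $G=\sqrt\mu\,B$,
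now gives
\begin{equation}\label{backward}
v\leq c'u'\quad\text{on }D'\setminus V',\qquad
c':=\frac{\mu}{\mu'}\|A^{-1}\|^2.
\end{equation}

Let $q\in D'\setminus(E\cup V')$. Then $-\infty<u'(q)<0$, and no
$F_j(q)$ lies in $V$. Using \eqref{forward}, \eqref{average},
\eqref{backward} and $cc'=\|A\|^2\|A^{-1}\|^2\geq1$, we obtain
$$u'(q)=\frac1r\sum_{j=1}^ru'\big(f(F_j(q))\big)
\leq c\,v(q)\leq cc'\,u'(q)\leq u'(q).$$
All these inequalities are therefore equalities. Equality in the first
means that \eqref{forward} is an equality at each $F_j(q)$. So
$u'\circ f=cu$ outside $V\cup f^{-1}(E)$, and by continuity on
$D\setminus V$. Equality in the last means that $\|A\|\,\|A^{-1}\|=1$.
Then $\|z\|\leq\|A^{-1}\|\,\|Az\|\leq\|z\|$ for all $z$, so
$A/\|A\|$ is unitary. That is, $A=\sqrt{c\mu/\mu'}\,U$ with $U$
unitary.

\vskip 6pt
{\bf Step 3.} {\it Determination of $f$.}

Fix $(z,w)\in D\setminus V$. By Step 2, for $0<|\zeta|<1$,
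$$\log\|h(z,\zeta w)\|^2+\mu'\|g(z,\zeta w)\|^2
=c\log|\zeta|^2+c\,u(z,w).$$
The right side is harmonic in $\zeta$, and both terms on the left are
smooth and subharmonic. Each of them is therefore harmonic. The
Laplacian of the second is $4\mu'\|\partial_\zeta[g(z,\zeta w)]\|^2$,
so $g(z,\zeta w)$ does not depend on $\zeta$. Hence $g(z,w)=Az$ on
$D$.

Since $\mu'\|Az\|^2=c\mu\|z\|^2$, the identity $u'\circ f=cu$ reduces
to
\begin{equation}\label{norm}
\|h(z,w)\|^2=\|w\|^{2c}.
\end{equation}
Applying $\partial^2/\partial z_l\partial\bar z_l$ to \eqref{norm}
gives $\|\partial h/\partial z_l\|^2=0$ for every $l$. Thus $h$ depends
only on $w$, and $h=\sum_\alpha a_\alpha w^\alpha$ for $\|w\|<1$, with
$a_\alpha\in\C^m$. By \eqref{norm}, $c$ is the order of vanishing of
$h$ at $0$, so it is a positive integer $k$. Now \eqref{norm} reads
$$\sum_{\alpha,\beta}\langle a_\alpha,a_\beta\rangle\,
w^\alpha\bar w^\beta
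=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,w^\alpha\bar w^\alpha .$$
Comparing coefficients, we find that $a_\alpha=0$ for $|\alpha|\neq k$,
and that the vectors $a_\alpha$ with $|\alpha|=k$ are pairwise
orthogonal, with $\|a_\alpha\|^2=k!/\alpha!\neq0$. As these vectors lie
in $\C^m$, there are at most $m$ monomials of degree $k$ in
$w_1,\dots,w_m$.

Suppose that $m\geq2$. If $k\geq2$, then
$w_1^k,\dots,w_m^k,\ w_1^{k-1}w_2$ are $m+1$ distinct monomials of
degree $k$, which is impossible. So $k=1$, the $a_\alpha$ with
$|\alpha|=1$ form an orthonormal basis, and
$$f(z,w)=\big(\sqrt{\mu/\mu'}\,Uz,\ U'w\big)$$
with $U'$ unitary. If $m=1$, the same comparison gives
$$f(z,w)=\big(\sqrt{k\mu/\mu'}\,Uz,\ U'w^k\big)$$
with $U'\in\C$ and $|U'|=1$. Undoing the normalization of Step 1, we
obtain the formulas in (i) and (ii) with
$\varphi(z',w')=\varphi_b(Uz',U'w')$. Finally,
$(z,w)\mapsto(\sqrt{\mu/\mu'}\,z,w)$ is a linear isomorphism of
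$D_{n,m}(\mu)$ onto $D_{n,m}(\mu')$, so $f$ is biholomorphic in case
(i). \hfill$\square$

\vskip 6pt\noindent{\bf Proof of Theorem 1.2.}
A biholomorphism preserves dimension and is proper, so Theorem 1.1
applies to it. In case (ii), injectivity forces $k=1$. Conversely, each
mapping of the stated form is a composition of two biholomorphisms.
\hfill$\square$

\end{document}
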